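\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\D{{\mathbb D}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cQ{\mathcal{Q}}
\def\one{\mathbf{1}}
\def\supp{{\rm supp\,}}

\begin{document}

\title[Fourier inequalities in product Hardy spaces]
{Fourier inequalities with arbitrary measures in product Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measures $\mu$ for which the Fourier transform maps the product Hardy space $H_p(\R\times\dots\times\R)$ into $L_q(\mu)$, for $0<p\le1$, $p\le q<\infty$ and any number of factors. For $p=1<q$ the criterion is the Fefferman--Sledd--Stegenga condition over rectangular grids, although rectangle atoms do not span the space. For $p=q=1$ it is the $L_2$-boundedness of a Hardy--Ces\`aro operator built from $\mu$. The proofs rest on a description of the moduli of Fourier transforms of $H_p$-functions. This description also shows that product Hardy spaces have the Hardy--Littlewood lower majorant property.
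\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fourier inequalities in Hardy spaces}

Let $H_p=H_p(\R\times\dots\times\R)$ be the product Hardy space on $\R^d$, and let $\widehat f(\xi)=\int f(x)e^{-i(\xi,x)}dx$. Dyachenko, Nursultanov, Tikhonov and Weisz \cite[Th.~3]{DNTW} proved the Hardy--Littlewood inequality
\begin{equation}\label{HL}
\left(\int_{\R^d}|\xi_1\cdots\xi_d|^{p-2}|\widehat f(\xi)|^p\,d\xi\right)^{1/p}\lesssim\|f\|_{H_p},\qquad 0<p\le1.
\end{equation}
A proof had been sketched in \cite{JT}; for $p=1$ see also \cite{Ob,Ry}. Here $F\lesssim G$ means $F\le CG$ with $C$ depending only on $d$ and the exponents, and $F\asymp G$ means $F\lesssim G\lesssim F$.

The purpose of this paper is to find all measures that can replace the power weight in \eqref{HL}. Put $\R^d_*=(\R\setminus\{0\})^d$, and let $\mu$ be a positive Borel measure on $\R^d_*$ which is finite on compact sets. For $f\in H_p$ the function $\widehat f$ is continuous on $\R^d_*$, so $\mu$ may be singular. Denote by $\cC_{p,q}(\mu)\in[0,\infty]$ the best constant in
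\begin{equation}\label{main}
\left(\int_{\R^d_*}|\widehat f|^q\,d\mu\right)^{1/q}\le \cC_{p,q}(\mu)\,\|f\|_{H_p}.
\end{equation}

For $j\in\Z^d$ set $\bar j=j_1+\dots+j_d$ and
$$
B_j=\{\xi:\ 2^{j_i}\le|\xi_i|<2^{j_i+1},\ i=1,\dots,d\}.
$$
For $k\in\Z^d$ let $\cQ_k$ be the grid of all rectangles
$$
Q=\prod_{i=1}^d\pm\big[m_i2^{k_i},(m_i+1)2^{k_i}\big),\qquad m_i=1,2,\dots
$$
They partition the set $\Pi_k=\{\xi:|\xi_i|\ge2^{k_i},\ i=1,\dots,d\}$. Define
$$
[\mu]_r=\sup_{k\in\Z^d}\Big(\sum_{Q\in\cQ_k}\mu(Q)^r\Big)^{1/r},
$$
with the usual change for $r=\infty$, and put
$$
r(q)=\frac2{2-q}\quad(1\le q<2),\qquad r(q)=\infty\quad(q\ge2).
$$

For $d=1$ the answer is classical. C.~Fefferman showed that $\cC_{1,1}(\mu)\asymp[\mu]_2$. More generally, $\cC_{1,q}(\mu)<\infty$ if and only if $[\mu]_{r(q)}<\infty$; see Sledd and Stegenga \cite{SS}, and \cite{Ta,Rz} for other one-parameter settings. The case $p<1$ goes back to Duren and Shields \cite{DS}.

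The proof in \cite{SS} tests \eqref{main} on atoms. For $d\ge2$ the grid condition corresponds to testing on rectangle atoms only. By Carleson's example \cite{Ca} these do not span $H_1$, and R.~Fefferman's way around this difficulty \cite{RF} requires a decay that a general measure does not provide. The case $q=2$ is known from Oberlin's version of Paley's theorem \cite{Ob}. Pawlewicz \cite{Pa} studied $q=1$ and $q=2$ for $d=2$, and formulated a conjecture on the form of the condition for $q=1$. We know of no earlier criterion for $1<q<2$ and $d\ge2$.

Our first result shows that for $q>1$ rectangles are enough.

\begin{thm}\label{t1}
Let $d\ge1$ and $1<q<\infty$. Then
$$
\cC_{1,q}(\mu)\asymp[\mu]_{r(q)}^{1/q}.
$$
\end{thm}

For $q=1$ the criterion involves the operator
$$
\cH_\mu U(t)=\int_{\{\xi:\ |\xi_i-t_i|\le|t_i|/4,\ i=1,\dots,d\}}U(\xi-t)\,d\mu(\xi),\qquad t\in\R^d_*.
$$
If $d\mu=d\xi/|\xi_1\cdots\xi_d|$ and $U\ge0$, then $\cH_\mu U(t)$ is comparable to the mean of $U$ over $\{|\eta_i|\le|t_i|/4\}$. Thus $\cH_\mu$ generalizes the Hardy--Ces\`aro operator.

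\begin{thm}\label{t2}
Let $d\ge1$.

{\rm(a)} We have $\cC_{1,1}(\mu)\asymp\|\cH_\mu\|_{L_2\to L_2}$.

{\rm(b)} We have $[\mu]_2\lesssim\cC_{1,1}(\mu)$. Conversely, $\cC_{1,1}(\mu)\lesssim1$ provided that, for some $a>d$,
\begin{equation}\label{bump}
\sup_{k\in\Z^d}\sum_{Q\in\cQ_k}\mu(Q)^2\log^a\Big(e+\frac1{\mu(Q)}\Big)\le1.
\end{equation}
In particular, $\cC_{1,1}(\mu)\lesssim[\mu]_r$ for each fixed $r<2$.
\end{thm}

For $p<1$ only the masses of the dyadic blocks matter.

\begin{thm}\label{t3}
Let $0<p<1$, $0<q<\infty$ and $1/s=\max(1/q-1/p,0)$. Then
$$
\cC_{p,q}(\mu)\asymp\Big\|\Big(2^{\bar j(1/p-1)}\mu(B_j)^{1/q}\Big)_{j\in\Z^d}\Big\|_{\ell_s}.
$$
\end{thm}

\begin{rem}
{\rm(i)} Theorems \ref{t1}, \ref{t2}{\rm(a)} and \ref{t3} give necessary and sufficient conditions for all $0<p\le1$ and $p\le q<\infty$. Inequality \eqref{HL} is a special case of Theorem \ref{t3} for $p<1$. For $p=1$, Theorem \ref{t2}{\rm(a)} identifies it with Hardy's inequality in $L_2$.

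{\rm(ii)} The two explicit conditions in Theorem \ref{t2}{\rm(b)} differ by a logarithm. We do not know whether $[\mu]_2<\infty$ alone is sufficient when $d\ge2$. We also give no explicit criterion for $q<p=1$.

{\rm(iii)} Theorem \ref{t3} is the easiest of the three. Its upper estimate is a form of Jawerth's embedding for dominating mixed smoothness, cf. \cite{HV}. We include a short proof.
\end{rem}

As an application to singular measures, the average over each block in \eqref{HL} with $p=1$ can be replaced by the largest average over a radial segment starting in that block.

\begin{cor}\label{c1}
For $f\in H_1$,
$$
\sum_{j\in\Z^d}\ \sup_{\xi\in B_j}\int_1^2|\widehat f(t\xi)|\,dt\lesssim\|f\|_{H_1}.
$$
\end{cor}

\subsection{Majorants of Fourier transforms}

Since \eqref{main} involves only $|\widehat f|$, we first determine which functions are dominated by Fourier transforms of $H_p$-functions. For $U,V\ge0$ and $\xi\in\R^d_*$ put
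$$
(U\star V)(\xi)=\int_{\Gamma(\xi)}U(\eta)V(\xi-\eta)\,d\eta,
$$
where $\Gamma(\xi)=\{\eta:\ 4|\eta_i|\le|\xi_i-\eta_i|,\ i=1,\dots,d\}$.

\begin{thm}\label{t4}
{\rm(a)} For every $f\in H_1$ there are non-negative $U,V\in L_2$ such that $\|U\|_2\|V\|_2\lesssim\|f\|_{H_1}$ and $|\widehat f|\le U\star V$ everywhere on $\R^d_*$.

{\rm(b)} For all non-negative $U,V\in L_2$ there is $g\in H_1$ such that $\|g\|_{H_1}\lesssim\|U\|_2\|V\|_2$ and $\widehat g\ge U\star V$ everywhere on $\R^d_*$.

{\rm(c)} Let $0<p\le1$. For every $f\in H_p$ there is $g\in H_p$ such that $\|g\|_{H_p}\lesssim\|f\|_{H_p}$ and $\widehat g\ge|\widehat f|$ on $\R^d_*$.
\end{thm}

Part (c) is the \emph{lower majorant property}. Hardy and Littlewood \cite{HLm} obtained it for $H^1$ of the disc by factorization. For the one-parameter spaces $H_p(\R^d)$ it is due to Aleksandrov \cite{Al} and to Baernstein and Sawyer \cite{BS}. For product $H_1$ it would follow from the weak factorization stated in \cite{FL,LT}, but the proofs of that statement are now known to be incomplete; see \cite{HTV,BP}. We do not use it.

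Let $BMO$ denote the dual of $H_1$, and let $H^1(\D^d)$ be the Hardy space of the polydisc, with Taylor coefficients $\widehat F(n)$, $n\in\Z^d_+$.

\begin{cor}\label{c2}
Let $\mu$ have compact support in $\R^d_*$, and let $b(x)=\int e^{i(x,\xi)}d\mu(\xi)$. Then $\|b\|_{BMO}\asymp\|\cH_\mu\|_{L_2\to L_2}$. Moreover, for every Borel function $h$ with $|h|\le1$,
$$
\Big\|\int e^{i(\cdot,\xi)}h(\xi)\,d\mu(\xi)\Big\|_{BMO}\lesssim\|b\|_{BMO}.
$$
\end{cor}

\begin{cor}\label{c3}
{\rm(a)} For every $F\in H^1(\D^d)$ there is $G\in H^1(\D^d)$ with $\|G\|_1\lesssim\|F\|_1$ and $\widehat G(n)\ge|\widehat F(n)|$ for all $n$.

{\rm(b)} Let $1<q<2$. Then $(\lambda_n\widehat F(n))_n\in\ell_q$ for all $F\in H^1(\D^d)$ if and only if
$$
\sup_{k\in\Z^d_+}\ \sum_{Q\in\cQ_k}\Big(\sum_{n:\ n+(1,\dots,1)\in Q}|\lambda_n|^q\Big)^{2/(2-q)}<\infty.
$$
\end{cor}

\subsection{Structure of the paper}

Section \ref{s2} collects the facts on product Hardy spaces that we quote. Theorems \ref{t3} and \ref{t4} are proved in Section \ref{s3}. The latter turns \eqref{main} with $p=1$ into an inequality for a positive bilinear operator. We study that operator for $q>1$ in Section \ref{s4} and for $q=1$ in Section \ref{s5}. Section \ref{s6} contains the proofs of the corollaries.

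\section{Hardy spaces and dyadic blocks}\label{s2}

For a function $\phi$ on $\R$ and $j\in\Z^d$ write $\phi_j(x)=\prod_i2^{j_i}\phi(2^{j_i}x_i)$. Fix a Schwartz function $\phi$ with non-zero integral. The space $H_p$ consists of the tempered distributions $f$ for which
$$
\|f\|_{H_p}=\Big\|\sup_{t_1,\dots,t_d>0}\Big|f*\bigotimes_{i=1}^d t_i^{-1}\phi(\cdot/t_i)\Big|\,\Big\|_p<\infty.
$$

Choose a Schwartz function $\psi$ such that $\widehat\psi$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{k\in\Z}\widehat\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Put $f_j=\psi_j*f$. Let $\cD_j$ be the family of dyadic rectangles with sides $2^{-j_1},\dots,2^{-j_d}$, and set
$$
f_j^\sharp=\sum_{R\in\cD_j}\one_R\sup_R|f_j|,\qquad G_f=\Big(\sum_{j\in\Z^d}(f_j^\sharp)^2\Big)^{1/2}.
$$
We also use the enlarged blocks
$$
B_j^*=\{\xi:\ 2^{j_i-2}\le|\xi_i|\le2^{j_i+2},\ i=1,\dots,d\}.
$$
Each point belongs to at most $5^d$ of them. Inequalities between multi-indices are understood coordinatewise.

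The following lemma is the Littlewood--Paley characterization of $H_p$ \cite{GS,CF}, combined with the Peetre and Fefferman--Stein maximal inequalities in their product form \cite{ST}.

\begin{lem}\label{l1}
Let $0<p\le1$.

{\rm(a)} If $f\in H_p$, then $\|G_f\|_p\lesssim\|f\|_{H_p}$.

{\rm(b)} If $g_j\in L_1$, $\supp\widehat{g_j}\subset B_j^*$ and $(\sum_j|g_j|^2)^{1/2}\in L_p$, then $g=\sum_jg_j$ converges in $H_p$ and $\|g\|_{H_p}\lesssim\|(\sum_j|g_j|^2)^{1/2}\|_p$.
\end{lem}

If $f\in H_p$, then $f_j^\sharp\in L_p$. This function is constant on the rectangles of $\cD_j$, so it also belongs to $L_1$. Hence on $\R^d_*$ the distribution $\widehat f$ is the locally finite sum of the continuous functions $\widehat{f_j}$.

For Corollary \ref{c3} we need three more standard facts \cite{GS,CF}. First, $H_1\subset L_1$. Second, the Fourier projection $P_+$ onto $(0,\infty)^d$ is bounded on $H_1$. Third, $\|f\|_{H_1}\asymp\|f\|_1$ if $f\in L_1$ and $\widehat f$ vanishes outside $(0,\infty)^d$.

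\section{Proofs of Theorems \ref{t3} and \ref{t4}}\label{s3}

\begin{lem}\label{l2}
Let $0<p<1$.

{\rm(a)} If $f\in H_p$ and $c_j=\sup_{B_j}|\widehat f|$, then $\sum_j2^{\bar j(p-1)}c_j^p\lesssim\|f\|_{H_p}^p$.

{\rm(b)} If $c_j\ge0$ and $\sum_j2^{\bar j(p-1)}c_j^p=A^p<\infty$, then there is $g\in H_p$ with $\|g\|_{H_p}\lesssim A$ and $\widehat g\ge c_j$ on $B_j$ for all $j$.
\end{lem}

\begin{proof}
(a) For $h\ge0$ on $\R$ put $A_kh=\sum_I|I|\operatorname{ess\,inf}_Ih$, the sum being over the dyadic intervals of length $2^{-k}$. Let $h^*$ be the non-increasing rearrangement of $h$. The $m$-th largest of these infima is at most $h^*(m2^{-k-1})$. Grouping the values of $m$ dyadically, we get
$$
A_kh\le2\sum_{n\le k+1}2^{-n}h^*(2^{-n}).
$$
Since $p<1$, it follows that
\begin{equation}\label{jaw}
\sum_k2^{k(p-1)}(A_kh)^p\lesssim\sum_n2^{-np}h^*(2^{-n})^p\sum_{k\ge n-1}2^{k(p-1)}\lesssim\|h\|_p^p.
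\end{equation}
Let $A_k^{(i)}$ denote $A_k$ acting in the variable $x_i$. These operators are monotone, so
$$
\|f_j\|_1\le\|f_j^\sharp\|_1=A^{(d)}_{j_d}\cdots A^{(1)}_{j_1}f_j^\sharp\le A^{(d)}_{j_d}\cdots A^{(1)}_{j_1}G_f.
$$
Applying \eqref{jaw} in the variables $x_d,\dots,x_1$ in turn gives
$$
\sum_j2^{\bar j(p-1)}\|f_j\|_1^p\lesssim\|G_f\|_p^p.
$$
It remains to use Lemma \ref{l1}(a) and the bound $c_j\le\sum_{j'\in j+\{0,1\}^d}\|f_{j'}\|_1$.

(b) Take a Schwartz function $\chi$ such that $\widehat\chi\ge0$, $\widehat\chi=1$ on $\{1\le|\xi|\le2\}$ and $\supp\widehat\chi\subset\{1/2\le|\xi|\le4\}$. Put $g=\sum_jc_j\chi_j$. By Lemma \ref{l1}(b),
$$
\|g\|_{H_p}^p\lesssim\sum_jc_j^p\|\chi_j\|_p^p\asymp A^p.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l2}, $\cC_{p,q}(\mu)$ is comparable to the best constant in
$$
\Big(\sum_j\mu(B_j)c_j^q\Big)^{1/q}\le C\Big(\sum_j2^{\bar j(p-1)}c_j^p\Big)^{1/p},\qquad c_j\ge0.
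$$
This is the norm of the diagonal operator from $\ell_p$ to $\ell_q$ with entries $2^{\bar j(1/p-1)}\mu(B_j)^{1/q}$, which equals the $\ell_s$-norm of the entries.
\end{proof}

Part (a) of Theorem \ref{t4} is proved by factoring each $f_j$, in the spirit of the factorization of tent spaces \cite{CV}. The argument is dual to Chang's Carleson embedding theorem \cite{Ch}.

\begin{proof}[Proof of Theorem \ref{t4}]
(a) We may assume that some $f_j$ is non-zero. This function is real-analytic, so $G_f>0$ everywhere. Choose a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$ and $\supp\widehat\varphi\subset[-1/16,1/16]$. Put
$$
u=G_f^{1/2},\qquad u_j=\varphi_j*u,\qquad v_j=f_j/u_j.
$$
On $R\in\cD_j$ we have $u_j\ge|R|^{-1}\int_Ru$. By Jensen's inequality, $u_j^{-2}\le|R|^{-1}\int_RG_f^{-1}$ on $R$. Therefore
$$
\sum_j\|v_j\|_2^2\le\sum_j\int\frac{(f_j^\sharp)^2}{G_f}\,dx=\|G_f\|_1=\|u\|_2^2.
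$$
Since $f_j=u_jv_j$ is a product of two $L_2$-functions, for every $\xi$ we have
$$
\widehat{f_j}(\xi)=(2\pi)^{-d}\int\widehat u(\eta)\,\widehat{\varphi_j}(\eta)\,\widehat{v_j}(\xi-\eta)\,d\eta.
$$
If $\widehat{f_j}(\xi)\ne0$ and $\widehat{\varphi_j}(\eta)\ne0$, then $2^{j_i-1}\le|\xi_i|\le2^{j_i+1}$ and $|\eta_i|\le2^{j_i-4}$. Hence $\xi-\eta\in B_j^*$ and $\eta\in\Gamma(\xi)$. Summing over $j$, we obtain $|\widehat f|\le U\star V$ with
$$
U=C|\widehat u|,\qquad V=\sum_j|\widehat{v_j}|\one_{B_j^*}.
$$
By the bounded overlap of the $B_j^*$, Plancherel's theorem and Lemma \ref{l1}(a), we have $\|U\|_2\|V\|_2\lesssim\|G_f\|_1\lesssim\|f\|_{H_1}$.

(b) Take a Schwartz function $\chi$ such that $\widehat\chi\ge0$, $\widehat\chi=1$ on $[-1/2,1/2]$ and $\supp\widehat\chi\subset[-3/4,3/4]$. Define $u$ and $v_j$ by $\widehat u=U$ and $\widehat{v_j}=V\one_{B_j}$, and put $g_j=(2\pi)^d(\chi_j*u)v_j$. Then
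$$
\widehat{g_j}=(U\widehat{\chi_j})*(V\one_{B_j})\ge0,\qquad\supp\widehat{g_j}\subset B_j^*.
$$
If $\eta\in\Gamma(\xi)$ and $\xi-\eta\in B_j$, then $|\eta_i|<2^{j_i-1}$, so $\widehat{\chi_j}(\eta)=1$. Hence $\sum_j\widehat{g_j}\ge U\star V$.

Let $M$ be the composition of the Hardy--Littlewood maximal operators in the $d$ variables. Then $|\chi_j*u|\lesssim Mu$, and
$$
\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_1\lesssim\|Mu\|_2\Big(\sum_j\|v_j\|_2^2\Big)^{1/2}\lesssim\|U\|_2\|V\|_2.
$$
By Lemma \ref{l1}(b), $g=\sum_jg_j$ has the required properties.

(c) For $p=1$ combine (a) and (b). For $p<1$ combine the two parts of Lemma \ref{l2}.
\end{proof}

Parts (a) and (b) show that, for every $0<q<\infty$,
\begin{equation}\label{red}
\cC_{1,q}(\mu)\asymp\sup\big\{\|U\star V\|_{L_q(\mu)}:\ U,V\ge0,\ \|U\|_2=\|V\|_2=1\big\}.
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{s4}

We begin with what a single grid gives. Put $P_k=\{\eta:|\eta_i|\le2^{k_i},\ i=1,\dots,d\}$.

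\begin{lem}\label{l3}
Let $1\le q<\infty$ and $r=r(q)$.

{\rm(a)} We have $[\mu]_r^{1/q}\lesssim\cC_{1,q}(\mu)$.

{\rm(b)} If $U,V\ge0$ and $U$ vanishes outside $P_k$, then
$$
\int_{\Pi_k}(U*V)^q\,d\mu\lesssim[\mu]_r\,\|U\|_2^q\|V\|_2^q.
$$
\end{lem}

\begin{proof}
By H\"older's inequality and its converse,
\begin{equation}\label{hol}
\sup\Big\{\sum_{Q\in\cQ_k}\mu(Q)a_Q^q:\ a_Q\ge0,\ \sum_Qa_Q^2\le1\Big\}=\big\|(\mu(Q))_{Q\in\cQ_k}\big\|_{\ell_r}.
\end{equation}

(a) Let $P=\frac15P_k$, and put
$$
U=|P|^{-1/2}\one_P,\qquad V=|P|^{-1/2}\sum_{Q\in\cQ_k}a_Q\one_{Q+P}.
$$
Then $\|U\|_2=1$ and $\|V\|_2^2\lesssim\sum a_Q^2$. For $\xi\in Q$ we have $P\subset\Gamma(\xi)$, so $(U\star V)(\xi)\ge a_Q$. Now apply \eqref{red} and \eqref{hol}.

(b) For $\xi\in Q\in\cQ_k$ we have $(U*V)(\xi)\le\|U\|_2\,a_Q$ with $a_Q=\|V\|_{L_2(Q-P_k)}$. The sets $Q-P_k$ have bounded overlap, so $\sum a_Q^2\lesssim\|V\|_2^2$. Apply \eqref{hol}.
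\end{proof}

To pass from one grid to the operator $U\star V$, we split the domain of integration according to the distribution of the mass of $U$. The idea comes from the Christ--Kiselev lemma \cite{CK}; see \cite{BK} for a multi-parameter version of that lemma.

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{red} and Lemma \ref{l3}(a), it suffices to prove that
$$
\|U\star V\|_{L_q(\mu)}\lesssim[\mu]_r^{1/q},\qquad r=r(q),
$$
for $U,V\ge0$ with $\|U\|_2=\|V\|_2=1$. Adding a small Gaussian to $U$ and renormalizing, we may assume that $U>0$ everywhere. Then each function
$$
D_i(t)=\int_{\{4|\eta_i|<t\}}U(\eta)^2\,d\eta
$$
is an increasing homeomorphism of $(0,\infty)$ onto $(0,1)$.

\emph{Step 1: the decomposition.} For $\zeta\in B_j$ put $\langle\zeta_i\rangle=2^{j_i+1}$. If $\eta\in\R^d_*$ and $4|\eta_i|\le|\zeta_i|$, then
\begin{equation}\label{ord}
D_i(4|\eta_i|)<D_i(\langle\zeta_i\rangle).
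\end{equation}
Call a dyadic subinterval $I$ of $[0,1)$ \emph{left} if it is the left half of a dyadic subinterval of $[0,1)$, and denote the corresponding right half by $I^+$. Whenever $0<x<y<1$, there is a left interval $I$ with $x\in I$ and $y\in I^+$.

For $m\in\N^d$ let $\cI_m$ be the set of tuples $I=(I_1,\dots,I_d)$ of left intervals with $|I_i|=2^{-m_i}$. For $I\in\cI_m$ define
\begin{align*}
X_I&=\{\eta\in\R^d_*:\ D_i(4|\eta_i|)\in I_i\ \text{for all } i\},\\
Y_I&=\{\zeta\in\R^d_*:\ D_i(\langle\zeta_i\rangle)\in I_i^+\ \text{for all } i\},
\end{align*}
and put $W_I=(U\one_{X_I})*(V\one_{Y_I})$. By \eqref{ord},
\begin{equation}\label{dec}
U\star V\le\sum_{m\in\N^d}\ \sum_{I\in\cI_m}W_I\qquad\text{on }\R^d_*.
\end{equation}

Fix $m$, and set $\alpha_I=\|U\one_{X_I}\|_2$ and $\beta_I=\|V\one_{Y_I}\|_2$. The sets $X_I$, $I\in\cI_m$, are disjoint. The sets $Y_I$ are also disjoint, and each is a union of blocks $B_j$. With respect to the probability measure $U^2d\eta$, the variable $D_i(4|\eta_i|)$ is uniformly distributed on $(0,1)$. Consequently,
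\begin{equation}\label{ab}
\sum_{I\in\cI_m}\alpha_I\beta_I\le1,\qquad\alpha_I^2\le2^{-\max_im_i},\qquad\beta_I\le1.
\end{equation}

\emph{Step 2: one term.} Let $t_i$ be the point at which $D_i$ equals the right endpoint of $I_i$, and let $k_i$ be the least integer with $2^{k_i+2}\ge t_i$. If $\eta\in X_I$, then $4|\eta_i|<t_i$, so $|\eta_i|<2^{k_i}$. If $\zeta\in B_j\subset Y_I$, then $2^{j_i+1}\ge t_i$, so $k_i\le j_i-1$. For such $\eta$ and $\zeta$,
\begin{equation}\label{loc}
\eta+\zeta\in\Pi_k\cap B_j^*.
\end{equation}
In particular, $W_I$ vanishes outside $\Pi_k$. Since $X_I\subset P_k$, Lemma \ref{l3}(b) gives
$$
\int W_I^q\,d\mu\lesssim[\mu]_r(\alpha_I\beta_I)^q.
$$

\emph{Step 3: summation.} Each block $B_j$ lies in at most one $Y_I$ with $I\in\cI_m$. By \eqref{loc}, at most $5^d$ of the functions $W_I$, $I\in\cI_m$, are non-zero at any given point. Using \eqref{ab}, we obtain
$$
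\int\Big(\sum_{I\in\cI_m}W_I\Big)^qd\mu\lesssim[\mu]_r\sum_{I\in\cI_m}(\alpha_I\beta_I)^q\le[\mu]_r\,2^{-\frac{q-1}2\max_im_i}.
$$
Finally, \eqref{dec} and Minkowski's inequality yield
$$
\|U\star V\|_{L_q(\mu)}\lesssim[\mu]_r^{1/q}\sum_{m\in\N^d}2^{-\frac{q-1}{2q}\max_im_i}.
$$
The series converges because $q>1$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

For $q=1$ the last series diverges, and we use a weighted Littlewood--Paley inequality instead. Its proof is a Bellman function argument of the kind used for bump conditions in \cite{NRTV}.

Fix $a>d$ and put $\gamma=a/d>1$. Define
$$
\theta(s)=s\,\ell(s)^\gamma,\qquad\ell(s)=1+\frac1{2\gamma}\log\frac1s,\qquad0<s\le1,
$$
together with $\theta(0)=0$ and $\theta(s)=1$ for $s\ge1$. On $(0,1)$ we have $\theta'=\ell^{\gamma-1}(\ell-1/2)$, which is positive and decreasing. Thus $\theta$ is concave and non-decreasing. Moreover, $\theta(s)\ge s$ on $[0,1]$ and $\int_0^1ds/\theta(s)<\infty$.

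Let $\Psi$ be the $d$-fold iterate of $\theta$. It is concave and non-decreasing, and $\Psi(0)=0$. Hence it is subadditive, and $\Psi(Cs)\le C\Psi(s)$ for $C\ge1$. Since $\ell(\theta(s))\le\ell(s)$, we have $\Psi(s)\le s\,\ell(s)^a$ on $(0,1]$. Therefore
\begin{equation}\label{psi}
\Psi(s^2)\lesssim s^2\log^a(e+1/s),\qquad s>0.
\end{equation}
For $t\in(0,\infty)^d$ let $T_t=e^{t_1\partial_1^2}\cdots e^{t_d\partial_d^2}$ be the multi-parameter heat semigroup.

\begin{lem}\label{l4}
Let $g\in L_2(\R^d)$, and let $w$ be measurable with $\varepsilon\le w\le1$ for some $\varepsilon>0$. Then
$$
\int_{(0,\infty)^d}\int_{\R^d}\frac{|\partial_1\cdots\partial_dT_tg|^2}{\Psi(T_tw)}\,dx\,dt\lesssim\int_{\R^d}\frac{|g|^2}w\,dx,
$$
with a constant independent of $\varepsilon$.
\end{lem}

\begin{proof}
We first prove that, for functions on $\R$,
\begin{equation}\label{one}
\int_0^\infty\int_\R\frac{|G_x|^2}{\theta(W)}\,dx\,dt\lesssim\int_\R\frac{|g|^2}w\,dx,\qquad G=e^{t\partial^2}g,\quad W=e^{t\partial^2}w.
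\end{equation}
Define $\rho$ on $[0,1]$ by $\rho(0)=0$ and $\rho'(s)=1+\int_s^1d\tau/\theta(\tau)$. Then $1\le\rho'\lesssim1$, $s\le\rho(s)\lesssim\theta(s)$ and $\rho''=-1/\theta$.

Put $E=|G|^2/\rho(W)$. Since $G$ and $W$ solve the heat equation,
$$
(\partial_x^2-\partial_t)E=\frac2{\rho(W)}\Big|G_x-\frac{\rho'(W)}{\rho(W)}GW_x\Big|^2+\frac{|G|^2W_x^2}{\rho(W)^2\,\theta(W)}\gtrsim\frac{|G_x|^2}{\theta(W)}.
$$
For $t\ge\tau>0$ the functions $G,G_x,G_{xx}$ lie in $L_2$, the functions $W_x,W_{xx}$ are bounded, and $W\ge\varepsilon$. So we may integrate over $\R\times(\tau,\tau')$, and the term $\partial_x^2E$ contributes zero. This gives
$$
\int_\tau^{\tau'}\int_\R\frac{|G_x|^2}{\theta(W)}\,dx\,dt\lesssim\int_\R E(x,\tau)\,dx.
$$
By the Cauchy--Schwarz inequality, $E(\cdot,\tau)\le e^{\tau\partial^2}(|g|^2/w)$. Letting $\tau\to0$ and $\tau'\to\infty$ proves \eqref{one}.

In $d$ variables put $g_0=g$, $w_0=w$ and
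$$
g_i=\partial_ie^{t_i\partial_i^2}g_{i-1},\qquad w_i=\theta\big(e^{t_i\partial_i^2}w_{i-1}\big),\qquad i=1,\dots,d.
$$
Then $\varepsilon\le w_i\le1$. Applying \eqref{one} in the variable $x_i$, we get
$$
\int_0^\infty\int_{\R^d}\frac{|g_i|^2}{w_i}\,dx\,dt_i\lesssim\int_{\R^d}\frac{|g_{i-1}|^2}{w_{i-1}}\,dx.
$$
Combine these $d$ inequalities. It remains to note that $w_d\le\Psi(T_tw)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) For $U,V\ge0$, the substitution $t=\xi-\eta$ and Tonelli's theorem give
$$
\int(U\star V)\,d\mu=\int_{\R^d}V(t)\,\cH_\mu U(t)\,dt.
$$
Since $\cH_\mu$ is a positive operator, (a) follows from \eqref{red}.

(b) The lower bound is Lemma \ref{l3}(a). Now assume \eqref{bump}. Then $\mu(Q)\le1$ for every cell $Q$, so $\mu(B_j)\le2^d$. Below, $j$ runs over the indices with $\mu(B_j)>0$. For $l\le j$ the block $B_j$ is a union of cells of $\cQ_l$, and we put
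$$
s_{j,l}=\sum_{Q\in\cQ_l,\ Q\subset B_j}\mu(Q)^2.
$$
The subadditivity of $\Psi$, \eqref{psi} and \eqref{bump} show that
\begin{equation}\label{col}
\sum_{j\ge l}\Psi(s_{j,l})\le\sum_{Q\in\cQ_l}\Psi\big(\mu(Q)^2\big)\lesssim1,\qquad l\in\Z^d.
\end{equation}

Let $U,V\ge0$ belong to $L_2$. Put
$$
V_j=V\one_{B_j^*},\qquad h_j(\eta)=\int_{B_j}V_j(\xi-\eta)\,d\mu(\xi).
$$
If $\xi\in B_j$ and $\eta\in\Gamma(\xi)$, then $|\eta_i|\le|\xi_i|/3$. Hence $\xi-\eta\in B_j^*$, and almost every such $\eta$ lies in a block $B_l$ with $l\le j$. Therefore
$$
\int(U\star V)\,d\mu\le\sum_l\int_{B_l}U\sum_{j\ge l}h_j\,d\eta\le\|U\|_2\Big(\sum_l\Big\|\sum_{j\ge l}h_j\Big\|^2_{L_2(B_l)}\Big)^{1/2}.
$$
By the Cauchy--Schwarz inequality and \eqref{col}, it follows that
\begin{equation}\label{cs}
\int(U\star V)\,d\mu\lesssim\|U\|_2\Big(\sum_j\sum_{l\le j}\frac{\|h_j\|^2_{L_2(B_l)}}{\Psi(s_{j,l})}\Big)^{1/2}.
\end{equation}

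We claim that, for each $j$,
\begin{equation}\label{row}
\sum_{l\le j}\frac{\|h_j\|^2_{L_2(B_l)}}{\Psi(s_{j,l})}\lesssim\|V_j\|_2^2.
\end{equation}
Let $b(x)=\int_{B_j}e^{i(x,\xi)}d\mu(\xi)$, and define $v$ by $\widehat v=V_j$. Then $|b|\le2^d$, and $h_j$ is the Fourier transform of $g=b\bar v$. For $0<\varepsilon<1$ put
$$
w=\frac{|b|^2+\varepsilon}{4^d+1},\qquad\text{so that}\qquad\int\frac{|g|^2}w\,dx\lesssim\|V_j\|_2^2.
$$
The boxes $J_l=\prod_i[4^{-l_i},2\cdot4^{-l_i}]$, $l\in\Z^d$, are disjoint. For $t\in J_l$ and $l\le j$,
$$
T_t(|b|^2)\le\int_{B_j}\int_{B_j}\exp\Big(-\sum_i4^{-l_i}(\xi_i-\xi_i')^2\Big)\,d\mu(\xi)\,d\mu(\xi')\lesssim s_{j,l}.
$$
For the last step, split both integrals into cells $Q,Q'\in\cQ_l$ and use $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$. Thus $\Psi(T_tw)\lesssim\Psi(s_{j,l}+\varepsilon)$ for $t\in J_l$. On the other hand, Plancherel's theorem gives
$$
\int_{J_l}\int_{\R^d}|\partial_1\cdots\partial_dT_tg|^2\,dx\,dt\gtrsim\|h_j\|^2_{L_2(B_l)}.
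$$
Applying Lemma \ref{l4} and letting $\varepsilon\to0$, we obtain \eqref{row}.

Since $\sum_j\|V_j\|_2^2\lesssim\|V\|_2^2$, inequalities \eqref{cs} and \eqref{row} together with \eqref{red} give $\cC_{1,1}(\mu)\lesssim1$.

Finally, let $r<2$ and take $a=d+1$. On $(0,1]$ we have $s^2\log^a(e+1/s)\lesssim s^r$. So \eqref{bump} holds when $[\mu]_r$ is at most a small constant depending on $r$ and $d$. The last assertion follows by homogeneity.
\end{proof}

\section{Proofs of Corollaries \ref{c1}--\ref{c3}}\label{s6}

\begin{proof}[Proof of Corollary \ref{c1}]
Choose arbitrary points $\xi^{(j)}\in B_j$. Let $\nu_j$ be the image of Lebesgue measure on $[1,2]$ under $t\mapsto t\xi^{(j)}$, and put $\mu=\sum_j\nu_j$.

The measure $\nu_j$ is carried by the blocks $B_{j'}$ with $j'\in j+\{0,1\}^d$. Each $Q\in\cQ_k$ lies in a single block $B_{j'}$ with $j'\ge k$. Hence $\nu_j(Q)>0$ for at most $2^d$ indices $j$, and all of them satisfy $j_i\ge k_i-1$ for every $i$. Moreover, $\nu_j(Q)\le2^{k_i-j_i}$ for every $i$, and $\sum_Q\nu_j(Q)\le1$. Therefore
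$$
\sum_{Q\in\cQ_k}\mu(Q)^{3/2}\lesssim\sum_{j\ge k-(1,\dots,1)}2^{-\frac12\max_i(j_i-k_i)}\lesssim1.
$$
By Theorem \ref{t2}(b), $\cC_{1,1}(\mu)\lesssim1$ uniformly in the choice of the points. Take the supremum over all choices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
For $f\in H_1$ we have $\int f(x)b(-x)\,dx=\int\widehat f\,d\mu$. Hence
$$
\|b\|_{BMO}\asymp\sup\Big\{\Big|\int\widehat f\,d\mu\Big|:\ \|f\|_{H_1}\le1\Big\}.
$$
By Theorem \ref{t4}(c), this supremum is comparable to $\cC_{1,1}(\mu)$. The same supremum with $h\,d\mu$ in place of $d\mu$ is at most $\cC_{1,1}(\mu)$. Both assertions now follow, the first by Theorem \ref{t2}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Write $\mathbf e=(1,\dots,1)$. Choose a Schwartz function $\chi$ on $\R^d$ with $\widehat\chi(0)=1$ and $\supp\widehat\chi\subset(-1/2,1/2)^d$. Given $F\in H^1(\D^d)$, put
$$
f(x)=\chi(x)e^{i(\mathbf e,x)}F(e^{ix_1},\dots,e^{ix_d}).
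$$
Then $\widehat f$ vanishes outside $(0,\infty)^d$, so $\|f\|_{H_1}\asymp\|f\|_1\lesssim\|F\|_1$. Also, $\widehat f(n+\mathbf e)=\widehat F(n)$ for $n\in\Z^d_+$.

Conversely, let $g\in H_1$, and let $G$ be $(2\pi)^d$ times the $2\pi$-periodization of $e^{-i(\mathbf e,x)}P_+g(x)$. Then $G\in H^1(\D^d)$, $\|G\|_1\lesssim\|g\|_{H_1}$ and $\widehat G(n)=\widehat g(n+\mathbf e)$ for $n\in\Z^d_+$.

Part (a) now follows from Theorem \ref{t4}(c). For (b), put $\mu=\sum_n|\lambda_n|^q\delta_{n+\mathbf e}$. By the two constructions above and the closed graph theorem, the multiplier property is equivalent to $\cC_{1,q}(\mu)<\infty$. Apply Theorem \ref{t1}, noting that for this measure a grid with $k_i<0$ gives the same sum as the grid with $k_i$ replaced by $0$.
\end{proof}

\end{document}
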